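\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}\newcommand{\cB}{\mathcal B}\newcommand{\cO}{\mathcal O}
\newcommand{\fc}{\mathfrak c}\newcommand{\fJ}{\mathfrak J}
\newcommand{\bY}{\mathbf Y}\newcommand{\bD}{\mathbf D}\newcommand{\bW}{\mathbf W}
\newcommand{\bT}{\mathbf T}\newcommand{\bC}{\mathbf C}
\newcommand{\wt}{\widetilde}\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ima}{Im}\DeclareMathOperator{\Sym}{Sym}

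\begin{document}
\title[The relative Nash--Tognoli theorem over $\Q$ in $\R^n$]{The relative Nash--Tognoli theorem over $\Q$ without additional variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\R^n$ be a nonsingular real algebraic set of dimension $d$, compact or not, with nonsingular algebraic subsets $V_1,\dots,V_\ell$ in general position. We prove that a Nash diffeomorphism of $\R^n$ itself carries $V,V_1,\dots,V_\ell$ onto $\Q$-nonsingular $\Q$-algebraic sets. It can be chosen arbitrarily close to the identity on compact sets, and there is no restriction on the codimensions. The previous result required an ambient space of dimension $\max\{n,2d+1\}$ for compact $V$, and $n+2d+3$ otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{General introduction}
By the work of Nash \cite{Na} and Tognoli \cite{To}, a compact smooth $d$-dimensional submanifold of $\R^n$ can be approximated by nonsingular algebraic sets when $n\ge 2d+1$. Akbulut and King showed that submanifolds in general position can be made algebraic at the same time \cite{AK81}. They also proved that a single compact submanifold of $\R^n$ can always be approximated in $\R^{n+1}$ \cite{AK92b}. The last additional variable was removed only recently, by Banecki \cite{Ba}, whose approximating sets even have smooth affine complexification. All these results concern compact manifolds and real coefficients.

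\subsection*{The $\Q$-algebraicity problem in a fixed ambient space}
Parusi\'nski and Rond \cite{PR} proved that every real algebraic set is homeomorphic to one defined over a number field, and Parusi\'nski \cite{Pa} asked whether rational coefficients suffice. Using the foundations laid by Fernando and Ghiloni \cite{FG}, Ghiloni and Savi \cite{GS} gave a positive answer for sets with isolated singularities. They approximate such a set $V\subset\R^n$, of dimension $d$, inside $\R^{n+2d+4}$.

Savi \cite{Sa} treated a nonsingular $V$ together with nonsingular subsets in general position. His models lie in $\R^m$, where $m=\max\{n,2d+1\}$ if $V$ is compact and $m=n+2d+3$ if it is not. His Nash diffeomorphism from $V$ to its model extends to a semialgebraic homeomorphism of $\R^m$. We answer the following question affirmatively.

\medskip
\noindent\textsc{Embedded relative $\Q$-algebraicity problem.} \textit{Can one always take $m=n$, with a Nash diffeomorphism of the whole ambient space?}
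\medskip

The main difficulty is at infinity. A noncompact $V$ may be knotted there, and this knot must be reproduced over $\Q$ with no room to undo it. Moreover, the Weierstrass theorem, on which the methods of \cite{AK92b,Ba} rely, gives no control outside a compact set.

\subsection*{Limits of the result and open problems}
The value $m=n$ cannot be improved. General position cannot be dropped, and approximation on compact sets cannot be replaced by uniform approximation (Remarks \ref{rem:gp} and \ref{rem:unif}). Two stronger statements are not proved here. We do not treat singular sets. We also do not claim that the full real vanishing ideals of our models are generated by rational polynomials: we use the notion of nonsingularity over $\Q$ of \cite{GS,Sa}.

\subsection*{Structure of the paper \& Main Theorem}
Section \ref{s1} collects the results we quote, among them the compact case of Savi's theorem.

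Section \ref{s2} resolves $V$ at infinity by blowing up centres whose cohomology comes from the ambient manifold. The idea of exposing homology classes by extra blow-ups is due to Akbulut and King \cite{AK85,AK92a}.

Section \ref{s3} realizes these blow-ups over $\Q$. The result is a $\Q$-variety $\Omega$, containing models of $V$ and the $V_i$, with a morphism $\Omega\to\A^n$ that is a diffeomorphism on real points.

The images of these models need not be algebraic, because non-real points can have real images. Section \ref{s4} removes such points. Following the plan of \cite{AK92b,Ba}, we first shift them away and then send them to infinity, but we do so with explicit rational functions that can be controlled on the whole space. Section \ref{s5} completes the proof of the following theorem.

\begin{mthm}
Let $V\subset\R^n$ be a nonsingular algebraic set and let $V_1,\dots,V_\ell$ be nonsingular algebraic subsets of $V$ in general position. Then every neighbourhood of the identity in the weak $C^\infty$ topology contains a Nash diffeomorphism $h:\R^n\to\R^n$ such that $h(V),h(V_1),\dots,h(V_\ell)$ are $\Q$-nonsingular $\Q$-algebraic subsets of $\R^n$.
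\end{mthm}

\section{Review on $\Q$-algebraic and Nash geometry}\label{s1}

\subsection{$\Q$-Varieties}
A \emph{$\Q$-variety} is a reduced quasi-projective scheme over $\Q$. We freely remove closed subsets without real points. In particular, any $\Q$-variety can be made affine by removing the zeros of a sum of squares of forms. A \emph{$\Q$-regular} function on $X(\R)$ is a regular function on a Zariski neighbourhood of $X(\R)$ in $X$. A \emph{$\Q$-manifold} is a smooth $\Q$-variety of pure dimension with compact real locus.

\begin{definition}[\cite{FG,GS}]
A set $Z\subset\R^n$ is a \emph{$\Q$-nonsingular $\Q$-algebraic set} of dimension $d$ if it is the zero set of polynomials in $\Q[x]$ and, near each of its points, is cut out by $n-d$ polynomials of $\Q[x]$ that vanish on $Z$ and have independent gradients.
\end{definition}

Equivalently, $Z$ is the real locus of a closed $\Q$-subvariety of $\A^n$ that is smooth of dimension $d$ at its real points. This property is preserved by taking preimages under $\Q$-regular diffeomorphisms of $\R^n$.

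\begin{theorem}\label{quoted}
Let $W$ be a compact smooth manifold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{\cite[Theorem 4.2]{Sa}} Given closed submanifolds $W_i$ in general position, there is a diffeomorphism of $W$ onto the real locus of a $\Q$-manifold that carries each $W_i$ onto the real locus of a smooth closed subvariety.
\item \textup{\cite[Theorem 3.9]{GS}, \cite[Lemma 4.1]{Sa}} Let $\bT$ be a $\Q$-manifold. Suppose that a smooth map $f:W\to\bT(\R)$ is bordant to the map induced by a morphism from a $\Q$-manifold. Then $f$ is a $C^\infty$ limit of maps $W\cong\bW(\R)\to\bT(\R)$ induced by morphisms from $\Q$-manifolds $\bW$.
\end{enumerate}
\end{theorem}

These papers work with projectively $\Q$-closed sets. This makes no difference: a $\Q$-manifold has a smooth projective completion with the same real locus, and the embedding of projective space by orthogonal projectors makes that locus projectively $\Q$-closed.

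\subsection{Crossing families}
A finite family of closed Nash submanifolds is a \emph{crossing family} if, near each point, its members are coordinate subspaces in a common Nash chart. The next lemma is a variant of the results of \cite{BFR}.

\begin{lemma}\label{nash}
Let $f:Y\to Y'$ be a smooth diffeomorphism of compact Nash manifolds that carries one crossing family onto another. Then $f$ is a $C^\infty$ limit of Nash diffeomorphisms with the same property.
\end{lemma}

\begin{proof}
Embed $Y'$ in $\R^N$. Add $Y$ and all intersections to the family, and list its members $A_1,\dots,A_k=Y$ so that each comes after those it contains. Suppose that $f$ has been approximated on $A_1\cup\dots\cup A_{j-1}$ by a map $g$ that is Nash on each $A_i$ and sends it into $f(A_i)$.

The set $Z=A_j\cap(A_1\cup\dots\cup A_{j-1})$ is locally a union of coordinate subspaces. So its ideal is locally generated by monomials, both for Nash and for smooth functions. Inclusion--exclusion with coordinate projections gives a local extension operator from $Z$, which is continuous and preserves Nash functions. On a compact Nash manifold, coherent ideal sheaves are generated by global sections, and sections of their quotients lift \cite{CRS}.

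Hence $g|_Z$ has a Nash extension $g_0:A_j\to\R^N$ and a smooth extension $g_1$ close to $f$. Moreover $g_1-g_0=\sum a_sq_s$, with $a_s$ smooth and $q_s$ Nash functions vanishing on $Z$. Approximate the $a_s$ by polynomials and compose with a Nash tubular retraction onto $f(A_j)$. This extends $g$ to $A_j$.
\end{proof}

Let $E$ be a simple normal crossings divisor on a smooth variety in characteristic $0$, and let $Z$ be a reduced closed subvariety with no component in $E$. A point of $Z$ is \emph{stable} if some smooth variety containing $Z$ near that point has local coordinates with two properties. The components of $Z$ are coordinate subspaces defined by pairwise disjoint sets of coordinates, and the components of $E$ are cut out by further, distinct coordinates.

\begin{theorem}[Bierstone--Vera Pacheco \cite{BV}]\label{bv}
There is a finite sequence of blow-ups after which all points of the strict transform of $Z$ are stable with respect to the reduced total transform of $E$, exceptional divisors included. The centres are smooth, have normal crossings with the successive divisors, and contain no stable points.
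\end{theorem}

\section{Cohomology of blow-ups at infinity}\label{s2}

All homology and cohomology groups have coefficients in $\mathbb Z/2\mathbb Z$.

\subsection{Full towers}
A \emph{pair} is a connected compact Nash manifold $Y$ with a finite family of closed Nash hypersurfaces $D_j$ in general position, its \emph{divisors}. Put $D_J=\bigcap_{j\in J}D_j$ and $D_\varnothing=Y$.

A closed Nash submanifold is \emph{adapted} if each of its components lies in some $D_I$ and is transverse in $D_I$ to every $D_{I\cup J}$. If $N$ is connected and adapted, the divisors not containing $N$ make $N$ a pair. The \emph{pieces} of $N$ are the components of the sets $N\cap D_J$, other than $N$.

Blowing up a connected adapted centre of positive codimension gives a new pair, whose divisors are the strict transforms and the exceptional divisor. A \emph{tower} is a finite sequence of such blow-ups. A tilde denotes a strict transform.

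\begin{definition}
An adapted submanifold $A$ is \emph{full} if $H^*(Y)\to H^*(A\cap D_J)$ is onto for every $J$. In particular, each $A\cap D_J$ is then connected or empty. A tower is \emph{full} if its centres are full. The pair $Y$ is \emph{full} if $Y$ is full as a submanifold and the classes $[D_j]$ generate the ring $H^*(Y)$.
\end{definition}

For example, $\PP^n(\R)$ with the hyperplane at infinity is a full pair.

We recall two facts about a blow-up $\sigma$ with exceptional divisor $E$. For every class $\beta$ upstairs, $\beta-\sigma^*\sigma_*\beta$ vanishes off $E$, so it lies in the image of the Gysin map of $E$. And the ring $H^*(E)$ is generated by $[E]|_E$ and the cohomology of the centre.

\begin{lemma}\label{persist}
Let $\sigma:\wt Y\to Y$ be the blow-up of a full centre $C$, with exceptional divisor $E$. Let $A$ be adapted. Suppose that $A$, $C$ and the $D_j$ form a crossing family, and that $A\cap C$ is empty or equal to some $C\cap D_K$. Then:
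\begin{enumerate}[label=\textup{(\roman*)}]
\item $\wt A\cap E$ is full;
\item for every $J$, $\sigma^*$ maps the cokernel of $H^*(Y)\to H^*(A\cap D_J)$ onto the cokernel of $H^*(\wt Y)\to H^*(\wt A\cap\wt D_J)$.
\end{enumerate}
In particular, $\wt A$ is full if $A$ is, and $\wt Y$ is a full pair if $Y$ is.
\end{lemma}

\begin{proof}
We may assume $A\cap C=C\cap D_K$. Then $\wt A\cap\wt D_J$ is the blow-up of $A\cap D_J$ along $C\cap D_{K\cup J}$. Its exceptional divisor $\wt A\cap\wt D_J\cap E$ is empty or a projective bundle over $C\cap D_{K\cup J}$. As $C$ is full, every class on it is the restriction of a polynomial $\beta$ in $[E]$ with coefficients in $\sigma^*H^*(Y)$. This proves (i). The Gysin image of that class is the restriction of $\beta\cdot[E]$, which proves (ii).

The same argument with $A=Y$ shows that $[E]$ and $\sigma^*H^*(Y)$ generate $H^*(\wt Y)$. Finally, $\sigma^*[D_j]$ equals $[\wt D_j]$ or $[\wt D_j]+[E]$.
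\end{proof}

A Nash map of pairs $g:N\to M$ is \emph{monomial} if the local equation of each divisor of $M$ pulls back to a unit times a monomial in the local equations of the divisors of $N$. Blow-ups are monomial.

Let $\fJ(M)\subset H^*(M)$ be the sum of the images of the Gysin maps of the divisors. If $g$ is monomial, then $g^*\fJ(M)\subset\fJ(N)$. Indeed, the Thom class of a divisor pulls back to a sum of Thom classes of components of divisors, with the exponents of the monomial as coefficients.

\begin{lemma}\label{cycles}
Let $S$ be a connected compact Nash manifold, regarded as a pair without divisors. Let $\theta\in H^*(S)$ have positive degree and be dual to $f_*[Q]$, where $Q$ is a connected closed manifold. Then there is a tower $\pi:M\to S$ with $\pi^*\theta\in\fJ(M)$.
\end{lemma}

\begin{proof}
We may assume $\theta\ne0$. Use the Nash--Tognoli theorem, Nash approximation and the Artin--Mazur description of Nash maps \cite[Chapters 8 and 14]{BCR}. They allow us to assume that $S$ is the real locus of a smooth projective real variety, that $Q$ is a component of the real locus of a smooth irreducible one, and that $f$ comes from a morphism. The image of this morphism has dimension $\dim Q$.

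Take an embedded resolution of the image, with real points $\pi:M\to S$, and eliminate the indeterminacy of the lift of $f$. Then a modification of $Q$ maps to the real locus of the strict transform, which is an adapted submanifold of dimension $\dim Q$. So $\theta=\pi_*[Z]$ for some union $Z$ of components of that locus.

By the first fact recalled above, applied at each stage, $\pi^*\theta-[Z]\in\fJ(M)$. Now blow up the components of $Z$. The pull-back of $[Z]$ vanishes off the new divisors, so it lies in $\fJ$ too.
\end{proof}

In the next proposition, a tower \emph{inside $N$} is one whose centres are proper submanifolds of the successive strict transforms of $N$.

\begin{proposition}\label{dominate}
Let $N$ be a connected adapted submanifold of a pair $Y$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $N\neq Y$, there is a full tower inside $N$ after which $\wt N$ is full.
\item Let $g:N\to M$ be monomial, and let $M'\to M$ be the blow-up of a connected adapted centre $C\ne M$. There are a full tower $\sigma$ inside $N$ and a Nash diffeomorphism $\varphi$ of $M$, homotopic to the identity and preserving each divisor, such that $\varphi\circ g\circ\sigma$ lifts to a monomial map $\wt N\to M'$. If $C$ lies in a divisor, then the centres of $\sigma$ lie in the divisors of the strict transforms of $N$.
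\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k=\dim N$. Points are full, so the case $k=0$ is clear.

\smallskip
\emph{Proof of \textup{(b)}.} Let $E_i$, $i\in I$, be the divisors of $M$ containing $C$.

\emph{Step 1.} The pieces of $N$ have dimension less than $k$, so (a) lets us make them full one after another. Lemma \ref{persist} applies to a piece $A$ of $N\cap D_J$ and any full centre $C'\subset N$, because $A\cap C'$ is open and closed in the connected set $C'\cap D_J$. Hence full pieces stay full and new pieces are full.

Suppose $I\ne\varnothing$. The pull-backs of the equations of the $E_i$, $i\in I$, generate a monomial ideal. Such an ideal is made principal by repeatedly blowing up intersections of two divisors \cite{Go}. The components of these centres are pieces, hence full. So we may assume that this ideal is locally generated by one monomial $m$.

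\emph{Step 2.} Choose finitely many smooth vector fields on $M$, tangent to all divisors, that span at each point the tangent space of the intersection of the divisors through it. Since $C$ is adapted, this space is transverse to $C$ in $E_I$ at each point of $C$. Apply Sard's theorem to the compositions of their flows, and then Lemma \ref{nash}. We obtain $\varphi$ with the following property: whenever $N$ or one of its pieces is mapped into $E_I$, it is mapped transversally to $C$ by $\varphi\circ g$.

Let $\fc$ be the pull-back of the ideal of $C$ by $\varphi\circ g$. At each of its zeros,
\begin{equation}\label{simple}
\fc=(y_1,\dots,y_r,m),
\end{equation}
where the $y$'s and the equations of the divisors through that point are part of a chart of $N$. Here $m$ is omitted if $I=\varnothing$.

\emph{Step 3.} We make $\fc$ principal and monomial. If $r=0$, it already is. If $I=\varnothing$, the zero set of $\fc$ is an adapted submanifold of dimension less than $k$. We make its components full by (a) and then blow them up.

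Otherwise the zero set of $\fc$ is a finite union of connected adapted submanifolds, which we call \emph{branches}. Locally a branch is $\{y=0\}\cap D_j$, where the equation of $D_j$ occurs in $m$. Its exponent is the \emph{multiplicity} of the branch.

Blow up a full centre $C'$ contained in a branch, and divide the pull-back of $\fc$ by the equation of the exceptional divisor. In the standard charts the resulting ideal is again of the form \eqref{simple}, and the strict transforms of the old branches keep their multiplicities. Let $\mu$ be the sum of the multiplicities of the branches containing $C'$. If $\mu>1$, there is one new branch, of multiplicity $\mu-1$. Its intersections with the $\wt D_J$ are empty or projective subbundles of the exceptional divisor over the $C'\cap D_J$, so it is full. Full branches remain full by Lemma \ref{persist}, as in Step 1.

We can therefore make the original branches full one after another, using (a), and then all branches are full. Blowing up a whole branch lowers the sum of the multiplicities by one. After finitely many such steps the total transform of $\fc$ is generated by a monomial, so the map lifts to $M'$. Each divisor of $M'$ pulls back to a monomial or a quotient of monomials. As the pull-back is regular, the lift is monomial.

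\smallskip
\emph{Proof of \textup{(a)}.} Consider the sum, over all $J$, of the dimensions of the cokernels of $H^*(Y)\to H^*(N\cap D_J)$. By Lemma \ref{persist}, full blow-ups inside $N$ do not increase it. It suffices to decrease it when it is positive. Let $S=N\cap D_J$ be minimal among the intersections with nonzero cokernel.

If $S$ is disconnected, its components have dimension less than $k$. Make one of them full and blow it up. It disappears from $\wt N\cap\wt D_J$, so the cokernel in degree $0$ drops.

Suppose that $S$ is connected. By Thom's theorem \cite{Th}, some class $\theta$ as in Lemma \ref{cycles} is not restricted from $Y$. Let $\pi:M\to S$ be the tower given by that lemma. Apply (b) to $S$, once for each blow-up of $\pi$, starting from the identity map. We obtain a full tower $\sigma$ inside $S$ and a monomial map $g:\wt S\to M$ with $\pi\circ g$ homotopic to $\sigma|_{\wt S}$. Hence $\sigma^*\theta\in\fJ(\wt S)$.

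The divisors of $S$ are full by minimality, so those of $\wt S$ are full by Lemma \ref{persist}. Thus $\fJ(\wt S)$ consists of restrictions of classes $\beta\cdot[\wt D_j]$ from $\wt Y$ and their sums. So $\theta$ dies in the cokernel, whose dimension drops.
\end{proof}

\subsection{A full compactification}
Let $V,V_1,\dots,V_\ell$ be as in the Main Theorem.

\begin{corollary}\label{compactify}
There is a full tower $Y\to\PP^n(\R)$, starting from the hyperplane at infinity and with all centres in divisors, and there are closed Nash submanifolds $W_i\subset W\subset Y$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $W$ is transverse to every $D_J$, and the $W_i$ and the $W\cap D_j$ are in general position in $W$;
\item some Nash diffeomorphism $\R^n\to Y\setminus\bigcup D_j$ carries $V$ onto $W\setminus\bigcup D_j$ and each $V_i$ onto $W_i\setminus\bigcup D_j$.
\end{enumerate}
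\end{corollary}

\begin{proof}
Apply Theorem \ref{bv} to the Zariski closure of $V$ in $\PP^n_\R$ and the hyperplane at infinity. Apply it again, in the smooth locus of the strict transform, to the union of the closures of those $V_i$ that have positive codimension in $V$. In both cases the real points over $\R^n$ are stable. So on real points we get a tower $M\to\PP^n(\R)$ with centres in divisors.

At a real point of a divisor, the irreducible components through that point meet cleanly along a manifold transverse to the divisors. This manifold contains points of $\R^n$, so the components have the same relative position as they have there. Hence the closures $\ol V,\ol V_i$ in $M$ satisfy (i).

Apply Proposition \ref{dominate}(b) with $N=Y$ to each blow-up of this tower. We obtain a full tower $Y$ and a monomial map $g:Y\to M$ that is a diffeomorphism between the complements of the divisors. As in Step 2 above, compose $g$ with a Nash diffeomorphism of $M$ preserving the divisors, so that each $g|_{D_J}$ becomes transverse to $\ol V$ and to all intersections of the $\ol V_i$. Put $W=g^{-1}(\ol V)$ and $W_i=g^{-1}(\ol V_i)$.
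\end{proof}

\section{Relative $\Q$-algebraic constructions}\label{s3}

\subsection{Models over a base}

\begin{lemma}\label{overbase}
Let $\bT$ be a $\Q$-manifold such that $H^*(\bT(\R))$ is generated by the classes $w_1(L_j)$ of line bundles $L_j$ on $\bT$. Let $W$ be a compact manifold with closed submanifolds $W_i$ in general position, and let $f:W\to\bT(\R)$ be smooth. Then one can identify $W$ with the real locus of a $\Q$-manifold $\bW$ so that the $W_i$ are real loci of smooth closed subvarieties and some morphism $\bW\to\bT$ is as close to $f$ as we wish.
\end{lemma}

\begin{proof}
Choose hypersurfaces of $W$ dual to the classes $f^*w_1(L_j)$, in general position with the $W_i$. Theorem \ref{quoted}(i) gives a model $\bW_0$ in which all these submanifolds are algebraic.

Put $T=\bT(\R)$. Monomials in the Euler classes of the $L_j$ on the two factors span $H^*(T\times T)$. So they generate the unoriented cobordism of $T\times T$ as a module over the cobordism ring $\mathfrak N_*$. Express the class of the diagonal in this way and pull back by $f\times\mathrm{id}$. The class of the graph of $f$ is then a polynomial, over $\mathfrak N_*$, in Euler classes of line bundles on $\bW_0\times\bT$.

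Each monomial is represented by a transverse intersection of zero sets of sections defined over $\Q$, and $\mathfrak N_*$ is generated by $\Q$-manifolds \cite{Mi}. So Theorem \ref{quoted}(ii) gives a morphism $\bW\to\bW_0\times\bT$ approximating the graph. Its first component is a diffeomorphism on real points. Use it to identify $\bW(\R)$ with $W$ and to pull back the subvarieties.
\end{proof}

\begin{lemma}\label{graph}
Let $\iota:\bC\to\bY$ be a morphism of $\Q$-manifolds that is an embedding on real points. There is an \'etale morphism of $\Q$-manifolds $\bY'\to\bY$, bijective on real points, such that $\iota$ lifts to a closed embedding $\bC\to\bY'$.
\end{lemma}

\begin{proof}
Take $\bY$ affine and $\bC$ closed in $\A^N$. Embed $\bC$ in $\bY\times\A^N$, with coordinates $(y,u)$, and let $q_1,\dots,q_k$ generate its ideal. Its real locus lies in the graph of a smooth map $s:\bY(\R)\to\R^N$.

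For large $|u|$, both $u-s(y)$ and $F_0=u\sum q_j^2$ have positive scalar product with $u$. Interpolating between them gives a smooth map $F_1$ that equals $u-s(y)$ near the graph, has no other zeros, and equals $F_0$ outside a compact set. Write $F_1=F_0+\sum a_jq_j$ with $a_j$ smooth and compactly supported.

Fix a large $m$. The maps $(1+|u|^2)^ma_j$ extend smoothly to $\bY(\R)\times S^N$, where we approximate them by $\Q$-regular maps. Dividing by $(1+|u|^2)^m$ gives approximations $a_j'$ of $a_j$. Outside a compact set $|F_0|$ is bounded below by a negative power of $|u|$. Hence the real zero set of $F=F_0+\sum a_j'q_j$ is again a graph, along which $\partial_uF$ is invertible. Take for $\bY'$ a Zariski neighbourhood of this graph in $\{F=0\}$.
\end{proof}

\subsection{Tame covers of $\R^n$}

\begin{definition}
A \emph{tame cover} is an \'etale morphism $p:\Omega\to\A^n$, bijective on real points, where $\Omega$ is an affine open subvariety of a $\Q$-manifold $\bY$ and the non-real points of $p^{-1}(\R^n)$ have no accumulation point in $\bY(\R)$.
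\end{definition}

\begin{proposition}\label{cover}
There are a tame cover $p:\Omega\to\A^n$ and a Nash diffeomorphism $\R^n\to\Omega(\R)$ that carries each of $V,V_1,\dots,V_\ell$ onto the real locus of a smooth closed subvariety of $\Omega$ of the same pure dimension.
\end{proposition}

\begin{proof}
Take the tower of Corollary \ref{compactify}. Each stage is a full pair, by Lemma \ref{persist}. We identify each stage, by a Nash diffeomorphism, with the real locus of a $\Q$-manifold $\bY$ with smooth transverse divisors $\bD_j$. We also construct a morphism $p:\bY\to\PP^n$ such that:
\begin{itemize}
\item $\bigcup\bD_j$ is the preimage of the hyperplane at infinity;
\item over $\A^n$, the map $p$ is \'etale and bijective on real points;
\item the non-real points of $p^{-1}(\R^n)$ do not accumulate on $\bY(\R)$.
\end{itemize}
Start with the identity of $\PP^n$. These properties persist when we blow up a smooth centre that lies in a divisor and has normal crossings with the divisors, since nothing changes over $\A^n$. They also persist under an \'etale morphism bijective on real points, since near a real point such a map sends non-real points to non-real points.

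Let $C\subset D_I$ be the next centre, where $I$ indexes the divisors containing it. As the pair is full, $H^*(D_I)$ is generated by the classes of the line bundles $\cO(\bD_j)$. Lemma \ref{overbase} gives a morphism $\iota:\bC\to\bD_I$ approximating the inclusion of $C$.

Join the inclusion to $\iota$ by a small isotopy in $D_I$. In $Y\times[0,1]$, its trace and the $D_j\times[0,1]$ are locally coordinate subspaces, and all their intersections submerse onto $[0,1]$. Lifting $\partial/\partial t$ to a vector field tangent to all of them gives a diffeomorphism of the pair that carries $C$ onto $\iota(\bC(\R))$. By Lemma \ref{nash} we may take it to be Nash. Use Lemma \ref{graph} to embed $\bC$, and blow it up. The Nash diffeomorphism lifts to the blow-ups and identifies the next stage.

At the last stage, apply Lemma \ref{overbase} to the inclusion $W\subset Y$ and the submanifolds $W_i$. The same isotopy argument and Lemma \ref{graph} make $W$ and the $W_i$ real loci of smooth subvarieties. Let $\Omega$ be an affine neighbourhood of the real points of $\bY\setminus\bigcup\bD_j$.
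\end{proof}

\section{From tame covers to algebraic subsets of $\R^n$}\label{s4}

The aim of this section is the following theorem.

\begin{theorem}\label{descend}
Let $p:\Omega\to\A^n$ be a tame cover, and let $X_1,\dots,X_r$ be smooth closed subvarieties of $\Omega$, each of pure dimension less than $n$. Then some Nash diffeomorphism $\Omega(\R)\to\R^n$ carries every $X_k(\R)$ onto a $\Q$-nonsingular $\Q$-algebraic set.
\end{theorem}

\subsection{Regular approximation at infinity}
Let $\cR_m$ be the ring of $\Q$-regular functions on $\R^m$. A \emph{gauge} on $\R^m$ is a function $c(1+|x|^2)^{-k}$ with $c\in\Q_{>0}$ and $k\in\mathbb N$. The symbol $C(x)$ stands for the reciprocal of some gauge. A gauge $\delta$ can be chosen with $\delta+|\nabla\delta|$ below any given gauge, and this is what \emph{small} means.

We constantly use the \L ojasiewicz inequalities \cite[\S2.6]{BCR} in the following form. Let $A$ be a closed semialgebraic set with a proper semialgebraic map $x:A\to\R^m$. Then every locally bounded semialgebraic function on $A$ is bounded by some $C(x)$. If $f,g$ are continuous and semialgebraic and $f$ vanishes at the zeros of $g$, then $|f|^L\le C(x)|g|$ for some $L$.

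\begin{lemma}\label{glue}
Let $\pi:Z\to\A^m$ be a finite morphism of $\Q$-varieties. Let $P\subset\pi^{-1}(\R^m)$ be closed and semialgebraic, let $t:P\to\C$ be continuous and semialgebraic, and let $\varepsilon$ be a gauge. Suppose that every irreducible $\Q$-subvariety of $\A^m$ has a dense open subset $U$ such that some regular function $h$ on $\pi^{-1}(U)$ satisfies $|h-t|<\varepsilon$ on $P\cap\pi^{-1}(U)$. Then some $h\in\cO(Z)\otimes_{\Q[x]}\cR_m$ satisfies this inequality on all of $P$.
\end{lemma}

\begin{proof}
By Noetherian induction on closed subvarieties $S\subset\A^m$, we find such an $h$ that works over $S(\R)$. The hypothesis gives a polynomial $q$, not identically zero on $S$, and a function $h_1\in\cO(Z)[1/q]$ that works over $S(\R)\setminus\{q=0\}$. By induction some $h_0$ works over $S(\R)\cap\{q=0\}$. Choose $k$ with $q^{2k-1}h_1\in\cO(Z)$, and put
\[
h=\frac{q^{2k}h_1+\kappa h_0}{q^{2k}+\kappa}
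\]
for a gauge $\kappa$. Over the points where $h_0$ works, so does $h$, by convexity. The remaining points of $S(\R)$ form a closed semialgebraic set on which $q\ne0$. Over this set, $|h-h_1|\le\kappa C(x)$, and $\varepsilon-|h_1-t|$ is bounded below by a gauge. So $h$ works there too if $\kappa$ is small.
\end{proof}

Fix a tame cover. We may assume that $\Omega$ is irreducible. Let $p:\ol\Omega\to\A^n$ be the normalization of $\A^n$ in its function field, and let $e$ be its degree. By Zariski's main theorem, $\Omega$ is open in $\ol\Omega$. The set $\Omega(\R)$ is open and closed in the preimage of $\R^n$ in $\ol\Omega(\C)$.

\begin{lemma}\label{gamma}
For every rational $\varepsilon>0$ there is $\gamma\in\cO(\ol\Omega)\otimes\cR_n$ with $|\gamma|<\varepsilon$ on $\Omega(\R)$ and $|\gamma-1|<\varepsilon$ at all other points over $\R^n$.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{glue}. Shrink the given irreducible subvariety $S$ so that $\Omega|_S\to S$ is finite \'etale, of degree $k$ say. Then $\Omega|_S$ is open and closed in $\ol\Omega|_S$, and we put $\gamma=1$ on its complement.

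Embed $\bY$ in $\PP^N$. By tameness, some open neighbourhood $\mathcal N$ of $\bY(\R)$ in $\PP^N(\C)$ contains no non-real point of $\Omega$ over $\R^n$. The fibres of $\Omega|_S$ define a morphism $S\to\Sym^k\PP^N$. It maps $S(\R)$ into the compact set $K$ of real cycles having one point in $\bY(\R)$ and the other $k-1$ outside $\mathcal N$.

The universal cycle is finite over $\Sym^k\PP^N$. On its restriction to $K$, the function equal to $0$ at the distinguished point and $1$ at the others is continuous. Work over an affine neighbourhood of the real locus of $\Sym^k\PP^N$. There this function is a uniform limit of regular functions defined over $\Q$: interpolate on each fibre, glue by a partition of unity on $K$, and approximate the partition by polynomials (compare \cite[Theorem 8]{AK92b}). Pull such an approximation back to $\Omega|_S$.
\end{proof}

Let $u$ be the Nash function on $\R^n$ given by $\gamma$ on $\Omega(\R)$. It need not be approximable by regular functions with an error that decays at infinity. We show that it is close to the fixed point of a regular contraction.

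\begin{lemma}\label{contract}
If $\varepsilon\le1/4$ is small enough, then for every gauge $\kappa\le1$ there is $G(x,v)\in\cR_{n+1}$, extending smoothly to $\R^n\times\PP^1(\R)$, such that
\[
|G|\le\tfrac14,\qquad|\partial_vG|\le\tfrac12,\qquad|u(x)+G(x,u(x))|\le\kappa(x).
\]
\end{lemma}

\begin{proof}
Let $P(x,v)\in\cR_n[v]$ be the characteristic polynomial of $\gamma$. For generic real $x$, its roots are $u(x)$ and conjugate pairs within $\varepsilon$ of $1$. By continuity, for every real $x$ we have $P=(v-u)P_1$, where $P_1\ge0$ on $\R$ and all roots of $P_1$ are within $\varepsilon$ of $1$. For a small rational $\eta>0$ put
\[
G=\frac{(P-vP')\,P'^{\,7}}{P'^{\,8}+\eta^{-2}(1+v^2)^{4e}P^2+\kappa},
\]
where primes denote $\partial_v$. The denominator has larger degree than the numerator and constant leading coefficient, so $G$ extends to $v=\infty$. Implied constants below depend only on $e$. Fix $c\in(0,1)$ such that $\frac12\le P'\le2$ on $[-c,c]$ for all small $\varepsilon$.

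On $|v|\le c$, write $G=-N\theta$ with $N=v-P/P'$, and put $s=|v-u|$. Then
\[
N=O(\varepsilon+s^2),\quad N'=O(s),\quad\theta=O\big((1+s^2/\eta^2)^{-1}\big),\quad\theta'=O\big((1+s/\eta^2)\theta^2\big).
\]
So $G$ and $G'$ are $O(\eta+\varepsilon/\eta)$.

On $c\le|v|\le2$ we have $P'^{\,2}=O(|P|)$. Indeed, $P'/P$ is the sum of the reciprocals of the differences between $v$ and the roots, and the least distance from $v$ to a root of $P_1$ is attained at least twice, counting multiplicity. Hence $G=O(\eta^2|P'|^7/P^2)$ and
\[
G'=O\big(\eta^2(|P'|^6/P^2+|P'|^8/|P|^3)\big)
\]
are both $O(\eta^2)$. They vanish where $P=0$. On $|v|\ge2$ they are $O(\eta^2)$ by comparing degrees.

Choose $\eta$ and then $\varepsilon$ small. Finally, $u+G(x,u)=u\kappa/(P'(u)^8+\kappa)$, which has modulus at most $\kappa$.
\end{proof}

Fix such $\varepsilon$ and $\gamma$. A regular change of coordinates now lets us read off $u$ along a hypersurface.

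\begin{lemma}\label{readoff}
Let $f\in\Q[x]$ be nonconstant and let $\varepsilon_0\le1$ be a gauge. There are a $\Q$-regular diffeomorphism $\varphi$ of $\R^n$ and finitely many $u_j\in\cR_n$, with $|u_j|\le\frac14$, such that
\begin{equation}\label{read}
\min_j|u(y)-u_j(\varphi^{-1}(y))|<\varepsilon_0(y)
\end{equation}
at every real zero $y$ of $f$.
\end{lemma}

\begin{proof}
After a rational linear change, $f$ is monic in the last coordinate $z$. Put $Z_k=\{f=\partial_zf=\dots=\partial_z^kf=0\}$. This set is empty for large $k$, and we obtain \eqref{read} on $Z_k$ by descending induction.

Suppose that $\varphi$ and the $u_j$ work on $Z_{k+1}$. They then work on a closed semialgebraic neighbourhood $O$ of $Z_{k+1}$. Put $g=\partial_z^kf$ and $K=Z_k\setminus\operatorname{int}O$, so that $g=0$ and $g_z\ne0$ on $K$. Let $\varepsilon_1=\varepsilon_0/6$, and take $G$ from Lemma \ref{contract} with $\kappa=\varepsilon_1$. Put $\Lambda=g_z/(g_z^2+\kappa')$, with the gauge $\kappa'$ so small that $1-\Lambda g_z\le\varepsilon_1$ on $K$. For a small gauge $\delta$, put $v=g/\delta$ and
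\[
\psi(x)=x+\delta(x)\Lambda(x)\,G(x,v(x))\,(0,\dots,0,1).
\]
The functions $\partial_zG$ and $v\,\partial_vG$ are bounded by some $C(x)$ independent of $v$. So the $z$-derivative of the last component of $\psi$ is $1+\Lambda g_z\partial_vG$ up to an error $C(x)(\delta+|\nabla\delta|)$. It is at least $1/4$ for small $\delta$. Hence $\psi$ is a $\Q$-regular diffeomorphism, and $|\psi(x)-x|\le C(x)\delta$.

Let $y=\psi(x)\in K$. Taylor's formula for $g(y)=0$ gives $|v+\Lambda g_zG(x,v)|\le C(x)\delta$, and so
\[
|v+G(x,v)|\le\varepsilon_1(y)+C(x)\delta.
\]
The map $v\mapsto v+G(x,v)$ has derivative at least $1/2$, and its value at $u(x)$ has modulus at most $\varepsilon_1(x)$. Therefore $u_*(x)=-G(x,v(x))$ satisfies
\[
|u_*(x)-u(y)|\le5\varepsilon_1(y)+C(x)\delta<\varepsilon_0(y)
\]
for small $\delta$. Replace $\varphi$ by $\psi\circ\varphi$ and add $u_*\circ\varphi$ to the $u_j$. Then \eqref{read} holds on $K$. It persists on $O$ if $\delta$ is small, because the old inequality is strict on this closed set.
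\end{proof}

\subsection{Two nearly real functions of a root}
Write $b$ for the coordinates of $\R^{n-1}$, and put $\cR=\cR_{n-1}$ and $\tau=\frac12(1+|b|^2)^{-1}$.

\begin{lemma}\label{roots}
Let $a_1(b),\dots,a_D(b)$ be the complex roots of a monic polynomial of degree $D$ over $\cR$. The implied constants below depend only on $D$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $M>D$ there is $\Theta\in\cR[t]$ such that, for all real $b$,
\begin{gather*}
\Ima\Theta(a_i)=O(\tau^M)\ \text{ for all }i,\qquad\Theta(a_i)=1+O(\tau^M)\ \text{ if }|a_i|\ge\tau,\\
\Theta(t)=O(\tau^M)\ \text{ for complex $t$ with }|t|\le\tau^{3D+1}.
\end{gather*}
\item Suppose that always $|a_i|\le\frac12$. For every $L$ there is $\Psi\in\cR[t]$ with $\Psi(0)=0$ such that, whenever $a_i\ne0$, we have $\Psi(a_i)\ne0$ and $\Ima(1/\Psi(a_i))=O(|a_i|^L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an exponent $M$, let $e_r\in\cR$ be the $r$-th elementary symmetric function of the $a_i^M$, and put
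\[
e_r[t]=\sum_{j=1}^r(-1)^{j-1}e_{r-j}\,t^{Mj}.
\]
Then $e_r[a_i]$ is the sum of the terms of $e_r$ that involve the index $i$. Fix $b$, order the roots by decreasing modulus, and put $a_{D+1}=0$.

(i) Put $s_r=\tau^{-3r(r+1)/2}$ and
\[
\Theta(t)=\sum_{r=0}^Ds_r^{2M}e_r\,e_r[t]\Big/\sum_{r=0}^Ds_r^{2M}e_r^2 .
\]
The denominator is at least $1$. Let $m_r=s_r|a_1\cdots a_r|$ and $m=\max m_r$. Call $r$ \emph{dominant} if $m_r\ge\tau m$. The other indices contribute $O(\tau^{2M}m^{2M})$ to the denominator and to the numerator at $t=a_i$.

If $r$ is dominant, comparing $m_r$ with $m_{r\pm1}$ gives $|a_r|\ge\tau^{3r+1}$ (for $r\ge1$) and $|a_{r+1}|\le\tau^{3r+2}$. So every term of $e_r$ other than $(a_1\cdots a_r)^M$ is smaller than it by a factor at most $\tau^M$. Consequently the denominator is at least $m^{2M}/4$, and
\[
\Theta(a_i)=\sum_{r\ge i,\ r\text{ dominant}}\lambda_r+O(\tau^M),\qquad\lambda_r=s_r^{2M}e_r^2\Big/\sum_js_j^{2M}e_j^2\ \ge0 .
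\]
This gives the first estimate. If $|a_i|\ge\tau$, every dominant $r$ satisfies $r\ge i$, which gives the second. The coefficient of $t^{Mj}$ in $\Theta$ is $O(\max_r(s_r/s_{r-j})^M)=O(\tau^{-3DjM})$, which gives the third.

(ii) Put $K=4D+1$. Choose $M_D\ge L$ large, and let $M_{r-1}=KM_r$. Put $\Psi(t)=\sum_{r=1}^De_r\,e_r[t]$, where the $r$-th summand is formed with the exponent $M_r$. Let $a_i\ne0$ and $\mu=\max_{r\ge i}|a_r|^{M_r}$, so that $0<\mu\le|a_i|^{M_D}$.

For $r\ge i$ we have $e_r[a_i]=e_r+O(|a_{r+1}|^{M_r})=e_r+O(\mu^K)$. For $r<i$ we have $e_r[a_i]=O(|a_i|^{M_r})=O(\mu^K)$. Thus
\[
\Psi(a_i)=\sum_{r\ge i}e_r^2+O(\mu^K).
\]
For an index $r$ realizing $\mu$, we have $|e_r|\ge\mu^D-O(\mu^K)\ge\mu^D/2$. Hence $|\Psi(a_i)|\ge\mu^{2D}/8$ and $\Ima(1/\Psi(a_i))=O(\mu^{K-4D})=O(|a_i|^L)$.
\end{proof}

\subsection{Proof of Theorem \ref{descend}}
Let $X=\bigcup X_k$, and let $\ol X$ be its closure in $\ol\Omega$.

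\smallskip
\emph{Step 1: separating the real points from the other points over $\R^n$.} Choose a nonconstant $f\in\Q[x]$ vanishing on $p(\ol X)$, and apply Lemma \ref{readoff} with $\varepsilon_0=\frac14(1+|y|^2)^{-1}$. The map $\varphi$ is an \'etale morphism $U\to\A^n$, where $U$ is an affine neighbourhood of $\R^n$. Replace $\Omega$, $X_k$, $X$, $\ol X$ and $\gamma$ by their pull-backs under $\varphi$. The new $p:\Omega\to\A^n$ is \'etale and bijective on real points, and the real loci change only by a Nash diffeomorphism. By Zariski's main theorem we can enlarge $\ol X$, without changing it over $U$, so that $p|_X$ extends to a finite morphism $\pi:\ol X\to\A^n$.

Put $T=X(\R)$ and $B=\pi^{-1}(\R^n)\setminus T$. These are disjoint closed sets. The function $a=\prod_j2(\gamma-u_j\circ\pi)$ satisfies
\[
|a|\ge1\ \text{ on }B,\qquad|a|\le\tfrac12\big(1+|\varphi\circ\pi|^2\big)^{-1}\ \text{ on }T.
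\]
Since $\varphi$ is proper, a high power of $a$ is smaller on $T$ than any given gauge.

As $\dim\ol X<n$, we can choose rational linear coordinates $(b,z)$ on $\A^{n-1}\times\A^1$ such that $b:\ol X\to\A^{n-1}$ is finite. Put
\[
A=b^{-1}(\R^{n-1})\subset\ol X(\C),\qquad\cB=\cO(\ol X)\otimes_{\Q[b]}\cR .
\]
Elements of $\cB$ are functions on $A$. If $\cB$ has $D$ generators as an $\cR$-module, each of them satisfies a monic equation of degree $D$.

The function $a$ may have poles on $A$, but its denominator does not vanish on $T\cup B$. Over a dense open subset of any irreducible subvariety of $\A^{n-1}$, the zero set of this denominator is open and closed, and we can replace $a$ by $0$ on it. So Lemma \ref{glue} applies to any power of $a$ on $T\cup B$. We obtain a new function $a\in\cB$ with
\begin{equation}\label{sep}
|a|<\tau^{3D+2}\ \text{ on }T,\qquad|a|>\tau\ \text{ on }B.
\end{equation}

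We shall use two observations.

(1) \emph{Let $h\in\cB$, and let $N\subset A$ be closed, semialgebraic and disjoint from $B$. Then $|\Ima h|\le C(b)|\Ima z|$ on $N$.} It suffices to check that the quotient is locally bounded. Off $T$ we have $\Ima z\ne0$. Near a point of $T$ the map $\pi$ is a closed embedding, so $h$ is a holomorphic function of $(b,z)$; compare its values at conjugate points.

(2) \emph{Let $h$ be $\Q$-regular on $T$, with $|h|<\beta(b)$ for some positive $\beta\in\cR$. Then $h$ has a $\Q$-regular extension $h^\flat$ to $\Omega(\R)\cong\R^n$ with $|h^\flat|<\beta(b)$ and $|\partial_zh^\flat|\le C(b)$.} Take any $\Q$-regular extension and multiply it by $\kappa/(\kappa+F)$, where $F$ is the sum of the squares of generators of the ideal of $X$ and $\kappa$ is a small gauge on $\R^n$. The closed set where the first extension has modulus at least $\beta$ misses $T$, so the first bound holds for small $\kappa$. A set $\{|z|\ge C(b)\}$ also misses $T$, and there the derivative is at most $1$ for small $\kappa$. The closure of its complement is proper over $\R^{n-1}$.

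\smallskip
\emph{Step 2: shifting $B$ above $T$.} Choose $H\in\cR$ with $H\ge2|z|+4$ on $A$. Take $\Theta$ from Lemma \ref{roots}(i), for an equation of $a$ and a large $M$, and put
\[
z_1=z+H\,\Theta(a)\in\cB .
\]
By Cauchy's estimate, $\Theta'(t)=O(\tau^{M-3D-1})$ for $|t|\le\tau^{3D+2}$. Let $a^\flat$ be given by (2) with $\beta=\tau^{3D+2}$. For large $M$, the map $p_1=(b,z+H\Theta(a^\flat))$ is a $\Q$-regular diffeomorphism $\Omega(\R)\to\R^n$, because the $z$-derivative of its last component is at least $1/2$. On $X$ it agrees with $\pi_1=(b,z_1)$. For large $M$ we also have the following.
\begin{itemize}
\item On $\{|a|\le\tau^{3D+2}\}$, which misses $B$, observation (1) for $a$ gives $|\Ima(z_1-z)|\le\frac12|\Ima z|$. Moreover $z_1<H/2$ on $T$.
\item The set $\{\tau^{3D+2}\le|a|\le\tau\}$ is closed and misses $T\cup B$. On it, $|\Ima z|$ is bounded below by a gauge independent of $M$, whereas $\Ima(z_1-z)=O(H\tau^M)$. So $z_1$ is not real there.
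\item On $\{|a|\ge\tau\}$ the real part of $z_1$ exceeds $H/2$.
\end{itemize}
Hence $B_1=\pi_1^{-1}(\R^n)\setminus T$ lies in the third set, and $\pi_1(B_1)$ is disjoint from $\pi_1(T)$.

Regard $\cB$ as a finite algebra over $\cR[t]$ through $t\mapsto z_1$. The fibre of $\pi_1$ over a point of $\pi_1(T)$ is a single reduced point. By Nakayama's lemma, the annihilator of the cokernel of $\cR[t]\to\cB$ has no zero on $T$. It vanishes at the non-real points of $B_1$, since they have the same image as their conjugates. The real points of $B_1$ lie in $\ol X\setminus X$. Multiply the annihilator by the ideal of $\ol X\setminus X$, and take the sum of the squares of generators. We obtain $a'\in\cB$ that vanishes on $B_1$ and nowhere on $T$.

\smallskip
\emph{Step 3: sending $B_1$ to infinity.} Multiplying $a'$ by a gauge, we may assume that the roots of its equation have modulus at most $1/2$. Let $N$ be a closed semialgebraic neighbourhood of $T$ in $A$ on which $a'\ne0$. On the closure of $A\setminus N$, the zeros of $\Ima z_1$ lie in $B_1$. So $|a'|^L\le C(b)|\Ima z_1|$ there, for some $L$.

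Take $\Psi$ from Lemma \ref{roots}(ii) and put $w=\Psi(a')\in\cB$. It has the same zeros on $A$ as $a'$, and
\[
|\Ima(1/w)|\le C(b)\,|\Ima z_1|\qquad\text{on }A\setminus\{w=0\}.
\]
Outside $N$ this follows from the lemma. On $N$ it follows from observation (1), applied to $\pi_1$, since $|w|$ is bounded below there by a gauge. For a small gauge $\kappa(b)$ put
\[
z_2=z_1+\kappa/w,\qquad\pi_2=(b,z_2).
\]
Then the only points of $A\setminus\{w=0\}$ at which $z_2$ is real are those of $T$. By observation (2), applied to $1/w$ in the coordinates $p_1$, the map $\pi_2|_T$ extends to a $\Q$-regular diffeomorphism $p_2:\Omega(\R)\to\R^n$ when $\kappa$ is small.

Since $1/w=(z_2-z_1)/\kappa$, the ring $\cB[1/w]=\cB[z_2]$ is finite over $\cR[t]$ through $t\mapsto z_2$. Its fibre over a point of $\R^n$ is empty or a single reduced point of $T$. By Nakayama's lemma, $\pi_2$ is a closed embedding of $\operatorname{Spec}\cB[1/w]$ near every point of $\R^n$. The Zariski closure over $\Q$ of the image of $X_k$ therefore has real locus exactly $p_2(X_k(\R))$, and near these points it is isomorphic to $X_k$. So $p_2(X_k(\R))$ is a $\Q$-nonsingular $\Q$-algebraic set. \qed

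\section{The Main Theorem \& its sharpness}\label{s5}

\begin{proof}[Proof of the Main Theorem]
Take the tame cover and the subvarieties of Proposition \ref{cover}, and apply Theorem \ref{descend} to those of dimension less than $n$. Any other one corresponds to $\R^n$ itself. We obtain a Nash diffeomorphism $h_0$ of $\R^n$ that carries $V$ and each $V_i$ onto $\Q$-nonsingular $\Q$-algebraic sets. After composing with a coordinate reflection, we may assume that it preserves orientation.

It remains to bring $h_0$ close to the identity. Fix a large closed ball. By the disc theorem, $h_0$ agrees on it with a smooth diffeomorphism $h_1$ that is the identity outside a compact set. The map $h_1-\mathrm{id}$ extends smoothly to $S^n=\R^n\cup\{\infty\}$. Approximate it there by a polynomial map with rational coefficients, and use stereographic projection. This gives a $\Q$-regular map $\varphi:\R^n\to\R^n$ that is uniformly $C^1$-close to $h_1$, and $C^\infty$-close to it on compact sets. It is a proper local diffeomorphism, hence a diffeomorphism.

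The Nash diffeomorphism $h=\varphi^{-1}\circ h_0$ is as close to the identity on the ball as we wish. The sets $h(V)$ and $h(V_i)$ are the preimages under $\varphi$ of $\Q$-nonsingular $\Q$-algebraic sets, so they have the same property.
\end{proof}

The smooth version \cite[Theorem 4.2]{Sa} improves in the same way.

\begin{corollary}
Let $M\subset\R^n$ be a compact smooth submanifold with closed submanifolds $M_1,\dots,M_\ell$ in general position. Then a smooth diffeomorphism of $\R^n$, arbitrarily close to the identity in the weak topology, carries $M,M_1,\dots,M_\ell$ onto $\Q$-nonsingular $\Q$-algebraic subsets of $\R^n$.
\end{corollary}

\begin{proof}
Theorem \ref{quoted}(i), the Weierstrass theorem and isotopy extension give a diffeomorphism of $\R^n$ that makes $M$ and the $M_i$ Nash submanifolds. The conclusion of Corollary \ref{compactify} then holds with $Y=\PP^n(\R)$, and the rest of the proof is unchanged.
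\end{proof}

\begin{remark}\label{rem:gp}
General position cannot be dropped, even for $C^1$ diffeomorphisms. In $V=\R^2$ take the four lines $x=0$, $y=0$, $y=x$ and $y=\sqrt2\,x$. Suppose that their images are $\Q$-nonsingular $\Q$-algebraic sets. Their common point $a$ then forms a $\Q$-algebraic set. So $\Q(a)$ is a number field with exactly one real embedding, and has odd degree. The four tangent lines at $a$ are defined over $\Q(a)$, but a suitable cross-ratio of them is $\sqrt2$. This is impossible.
\end{remark}

\begin{remark}\label{rem:unif}
In general $h$ cannot be chosen at bounded distance from the identity. Let $V=\{y=\sqrt2\,x\}$, and suppose that $h(V)$ is $\Q$-algebraic and within bounded distance of $V$. Its Zariski closure over $\Q$ has a real place at infinity where $y/x$ takes the value $\sqrt2$. The residue field of this place has even degree, so it has at least two real embeddings. Each gives two ends of $h(V)$, whereas $V$ has only two ends.
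\end{remark}

\end{document}
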